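\documentclass[a4paper,11pt]{article}

\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{exmpl}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\comp}{\mathcal{C}}
\newcommand{\pali}{\mathcal{P}}
\newcommand{\repe}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}[1]{|p^{(#1)}|}

\title{Complexity and Repetitivity of Simple Toeplitz Subshifts\\ by Direct Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Sell's formulas for the subword complexity, the palindrome complexity and the repetitivity of an arbitrary simple Toeplitz subshift. A divisibility argument shows that a subword determines the location of the holes of the Toeplitz construction, with one explicit family of exceptions. This gives a list of the subwords of each length, from which all three formulas are read off. The repetitivity is obtained for all word lengths. The subshift associated to Grigorchuk's group serves as an example.
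\end{abstract}

\tableofcontents

\section{Introduction}

Three basic measures of order in a subshift are the number $\comp(L)$ of its words of length $L$, the number $\pali(L)$ of palindromes among them, and the least length $\repe(L)$ such that every word of that length contains all of them. In \cite{Sell}, Sell determined these functions for all simple Toeplitz subshifts; see also his thesis \cite{SellThesis}. The purpose of this note is to prove his formulas in a simpler way and in the same generality.

\paragraph{Simple Toeplitz words.}
Toeplitz words go back to Jacobs and Keane \cite{JK}. They are built by filling the positions of $\Z$ periodically, in stages. Such a word is called simple if each stage uses a single letter and leaves a single hole per period. We use the definition of Liu and Qu \cite{LQ}, as \cite{Sell} does. The resulting subshifts are studied as models of quasicrystals, and they describe the Schreier graphs of Grigorchuk's groups (\cite{GLNS}).

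\paragraph{Earlier proofs.}
Grigorchuk, Lenz and Nagnibeda \cite{GLNa} computed the complexity of the subshift of the first Grigorchuk group. They bound $\comp$ from above at certain lengths, bound its increments from below by exhibiting right special words, and check that the two bounds meet. This method was extended to $l$-Grigorchuk subshifts in \cite{DKMSS} and to the general case in \cite{Sell}. Sell then uses the outcome to construct the de Bruijn graphs, and obtains $\pali$ from a symmetry of these graphs. For $\repe$ he proves two upper and two lower bounds, which rely on the complexity result, and interpolates between them.

\paragraph{Marking the holes.}
Our proof starts, like those in \cite{GLNa,Sell}, from the fact that a short word meets at most one hole of a late stage. We then mark in each subword the holes of the preceding stage. Marked words are easy to list, together with the places where they occur. It remains to decide when two of them have the same letters, and Proposition~\ref{prop:align} does this in a few lines. After that, $\comp$ is the length of a list, $\pali$ counts the fixed points of a reflection of the list, and $\repe$ is given by the largest gap between occurrences. No induction, special words, graphs or interpolation are needed, and the three computations are independent of each other.

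The ingredients have well-known precedents. Recovering the position of a word modulo a period is a form of recognisability (\cite{Mosse}), and it is a standard tool for the complexity of Toeplitz words, see for instance \cite{CK,CFP}. For Grigorchuk's group, an alignment statement for certain words is Proposition~3.18 in the arXiv version of \cite{GLNb}. Comparing the holes with their translates is also how aperiodicity is proved in \cite[Section~2.1]{Sell}, following \cite{QRWX}. The relation between repetitivity and gaps is classical, see \cite{Cas}. Our contribution is the sharp form of the alignment statement and the direct count that it allows.

\paragraph{Content of the paper.}
Section~\ref{sec:words} contains the definitions and the list of subwords. Sections~\ref{sec:comp}, \ref{sec:pali} and~\ref{sec:repe} treat $\comp$, $\pali$ and $\repe$, and compare each formula with its version in \cite{Sell}. The formula for $\repe$ includes the small lengths that are left out there. We do not revisit the de Bruijn graphs or the Boshernitzan condition. None of the cited results is used in the proofs.

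\section{Simple Toeplitz Subshifts}
\label{sec:words}

In the first subsection we recall the construction and prove the alignment statement. In the second we list the subwords. Throughout, intervals are intervals of integers and $x_+:=\max\{x,0\}$.

\subsection{Simple Toeplitz Words}

Let $(a_k)_{k\ge0}$ be letters from a finite alphabet with $a_k\neq a_{k+1}$, and let $(n_k)_{k\ge 0}$ be integers with $n_k\ge2$. We put
\[
s_k:=n_0\cdots n_{k-1}\quad(s_0=1),\qquad
\A_k:=\{a_j:j\ge k\},\qquad
\eps_k:=\begin{cases}1&\text{if }a_k\in\A_{k+1},\\0&\text{otherwise.}\end{cases}
\]
At the beginning, every integer is a hole. At stage $k$, every $n_k$-th hole is left open and the others are filled with $a_k$. Thus the holes before stage $k$ form a residue class $H_k$ modulo $s_k$, and the resulting \emph{simple Toeplitz word} $\omega$ satisfies
\[
\Z=H_0\supset H_1\supset H_2\supset\cdots,\qquad \omega(t)=a_k\quad\text{for }t\in H_k\setminus H_{k+1}.
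\]
At most one position lies in every $H_k$. If there is one, it receives a letter from $\bigcap_k\A_k$. The \emph{simple Toeplitz subshift} is the closure of the orbit of $\omega$ under the shift. It has the same finite subwords as $\omega$, so we only need to study $\omega$. The formulas in \cite{Sell} are written in terms of the block $p^{(k)}$ between consecutive points of $H_{k+1}$. They are translated by $\pl{k}+1=s_{k+1}$.

Three facts are immediate from the construction.
\begin{itemize}
\item[(T1)] If $h\in H_k$ and $s_k\nmid e$, then $\omega(h\pm e)=a_j$, where $j<k$ is the largest index with $s_j\mid e$.
\item[(T2)] Of two consecutive points of $H_k$, at least one lies outside $H_{k+1}$ and so carries $a_k$.
\item[(T3)] The set of letters carried by the points of $H_k$ is $\A_k$.
\end{itemize}

\begin{prop}\label{prop:align}
Let $I$ be an interval with at least $s_k$ elements. Suppose that $s_k\nmid d$ and that $\omega(t+d)=\omega(t)$ for all $t\in I$. Then $k\ge1$ and $s_{k-1}\mid d$. Moreover, $I\cap H_k$ is a single point, and this point carries $a_{k-1}$.
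\end{prop}

\begin{proof}
Let $j<k$ be the largest index with $s_j\mid d$. By (T1), every $t\in I\cap H_{j+1}$ satisfies
\[
\omega(t)=\omega(t+d)=a_j\neq a_{j+1}.
\]
By (T2), the interval $I$ therefore contains at most one point of $H_{j+1}$. Hence $s_k\le\#I<2s_{j+1}\le s_{j+2}$, which forces $j=k-1$. Finally, $I$ does meet $H_k$, since $\#I\ge s_k$.
\end{proof}

\subsection{The List of Subwords}
\label{subsec:list}

Fix $k\ge0$ and a length $L$ with $s_k\le L\le s_{k+1}$. The \emph{marked word at} $t\in\Z$ is the word $\omega(t+1)\ldots\omega(t+L)$ together with its set of \emph{marks}
\[
M=\{i\in[1,L]:t+i\in H_k\}.
\]
The possible sets $M$ are the $s_k$ classes modulo $s_k$ into which $[1,L]$ is divided. Each has between $1$ and $n_k$ elements. Knowing $M$ is the same as knowing $t$ modulo $s_k$, and by (T1) it determines all unmarked letters. A marked word is thus specified by $M$ and the letters at the marks. We need two kinds:
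\begin{itemize}
\item $u_M$ has the marks $M$, and all of them carry $a_k$;
\item $v_{i,b}$, where $b\ne a_k$, has a mark at $i$ that carries $b$, and all its other marks carry $a_k$.
\end{itemize}
Put $\B:=\A_k\setminus\{a_k\}=\A_{k+1}\setminus\{a_k\}$ and $E_b:=\{h\in H_{k+1}:\omega(h)=b\}$. By (T3), the set $E_b$ is non-empty exactly when $b\in\A_{k+1}$.

\begin{prop}\label{prop:list}
The marked words that occur in $\omega$ are precisely the following.
\begin{itemize}
\item[(a)] The $v_{i,b}$ with $i\in[1,L]$ and $b\in\B$. Such a word occurs at $t$ if and only if $t+i\in E_b$.
\item[(b)] The $u_M$ with $\#M<n_k$. Such a word occurs at every $t$ in some class modulo $s_{k+1}$.
\item[(c)] If $\eps_k=1$, the $u_M$ with $\#M=n_k$. Such a word occurs at $t$ if and only if $t+M$ meets $E_{a_k}$.
\end{itemize}
\end{prop}

\begin{proof}
Since $L\le s_{k+1}$, at most one mark lies on a point of $H_{k+1}$, and all other marks carry $a_k$. So every marked word is some $u_M$ or some $v_{i,b}$, and the latter occurs at $t$ exactly when $t+i\in E_b$. If $\#M<n_k$, then $u_M$ occurs whenever $t+\min M\in H_{k+1}+s_k$, because then no mark lies on $H_{k+1}$. If $\#M=n_k$, then one mark always lies on $H_{k+1}$, and we see $u_M$ exactly when this point belongs to $E_{a_k}$.
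\end{proof}

Next we erase the marks. Let $J:=[L-s_k+1,\,s_k]$. This is the possibly empty set of those $i\in[1,L]$ that are alone in their class modulo $s_k$.

\begin{prop}\label{prop:erase}
Two different marked words from the list have the same letters if and only if $k\ge1$ and they are $v_{i,a_{k-1}}$ and $v_{i',a_{k-1}}$ with $i,i'\in J$ and $i\equiv i'\pmod{s_{k-1}}$.
\end{prop}

\begin{proof}
Suppose that they have the same letters and occur at $t$ and $t'$. Their marks differ, so $s_k\nmid t'-t$. Apply Proposition~\ref{prop:align} to $t+[1,L]$ with $d=t'-t$, and to $t'+[1,L]$ with $-d$. We find that $k\ge1$, that $t\equiv t'\pmod{s_{k-1}}$, and that each word has a single mark, say $i$ and $i'$, which carries $a_{k-1}$. Since $t+i$ and $t'+i'$ both lie in $H_k$, we get $i\equiv i'\pmod{s_{k-1}}$.

Conversely, for $i\in J$ the word $v_{i,a_{k-1}}$ has the letter $a_{k-1}$ at all places congruent to $i$ modulo $s_{k-1}$. By (T1), applied to $H_{k-1}$, its other letters also depend only on this class.
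\end{proof}

\begin{exmpl}
The \emph{Grigorchuk subshift} is given by $(a_k)=(a,x,y,z,x,y,z,\ldots)$ and $n_k=2$ for all $k$. For $k=2$ and $L=4$, the list consists of the four words $u_M$ and the eight words $v_{i,x}$ and $v_{i,z}$. With the marks underlined, the only coincidences are
\[
v_{1,x}=\underline{x}axa,\quad v_{3,x}=xa\underline{x}a
\qquad\text{and}\qquad
v_{2,x}=a\underline{x}ax,\quad v_{4,x}=axa\underline{x}.
\]
So there are ten subwords of length four.
\end{exmpl}

\section{Subword Complexity}
\label{sec:comp}

The complexity $\comp(L)$ is the number of subwords of $\omega$ of length $L$. We have $\comp(0)=1$, and all other values are given by a single formula.

\begin{thm}[Complexity function]\label{thm:comp}
For $k\ge0$ and $s_k\le L\le s_{k+1}$,
\[
\comp(L)=(\#\A_k-1)L+s_k-(1-\eps_k)(L-s_{k+1}+s_k)_+-\eps_{k-1}(2s_k-s_{k-1}-L)_+,
\]
where the last term is omitted for $k=0$.
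\end{thm}

\begin{proof}
The list in Proposition~\ref{prop:list} contains $(\#\A_k-1)L$ words $v_{i,b}$. It also contains the $s_k$ words $u_M$, except that those with $n_k$ marks are missing if $\eps_k=0$. A class $M$ has $n_k$ elements exactly when $\min M+(n_k-1)s_k\le L$, and there are $(L-s_{k+1}+s_k)_+$ such classes. This gives the first three terms.

By Proposition~\ref{prop:erase}, erasing the marks identifies only words $v_{i,a_{k-1}}$ with $i\in J$. These are in the list exactly when $k\ge1$ and $\eps_{k-1}=1$. In that case, one word remains for each class modulo $s_{k-1}$ that meets the interval $J$. So the count drops by $(\#J-s_{k-1})_+=(2s_k-s_{k-1}-L)_+$.
\end{proof}

\begin{rem}
The theorem contains the three statements ``Complexity function I--III'' of \cite[Section~3.2]{Sell}. The first is the case $k=0$. For $k\ge1$ and $n_k>2$, the break points $2s_k-s_{k-1}<s_{k+1}-s_k$ divide the formula into the three linear pieces of the third statement. For $k\ge1$ and $n_k=2$, we have $s_{k+1}-s_k=s_k$. The identity $1-\eps_j=\#\A_j-\#\A_{j+1}$ for $j=k$ and $j=k-1$ then turns the formula into
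\[
\comp(L)=(\#\A_{k+1}-1)L+(\#\A_{k-1}-\#\A_{k+1})s_k+\eps_{k-1}\min\{L-s_k+s_{k-1},\,s_k\},
\]
which is the second statement.
\end{rem}

\begin{exmpl}
For the Grigorchuk subshift, $s_k=2^k$ and $\eps_0=0$, while $\eps_k=1$ and $\#\A_k=3$ for $k\ge1$. We obtain the values $4,6,8,10$ for $L=1,2,3,4$, and
\[
\comp(L)=\min\{3L-2^{k-1},\,2L+2^k\}\qquad\text{for }k\ge2\text{ and }2^k\le L\le2^{k+1},
\]
in agreement with \cite[Theorem~1]{GLNa}.
\end{exmpl}

\section{Palindrome Complexity}
\label{sec:pali}

The palindrome complexity $\pali(L)$ is the number of subwords of length $L$ that are equal to their reversal. We write $[x]\in\{0,1\}$ for the parity of $x$. For fixed $L$, let $\sigma(s)$ be the number of solutions $i$ modulo $s$ of $2i\equiv L+1\pmod s$. Thus $\sigma(s)=1$ for odd $s$, and $\sigma(s)=2[L]$ for even $s$.

\begin{thm}[Palindrome complexity]\label{thm:pali}
For $k\ge0$ and $s_k\le L<s_{k+1}$,
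\[
\pali(L)=(\#\A_k-1)[L]+\sigma(s_k)-(1-\eps_k)\big[(L-s_{k+1}+s_k)_+\big]+\Delta,
\]
where $\Delta=\sigma(s_{k-1})-[L]$ if $k\ge1$, $\eps_{k-1}=1$ and $L<2s_k-s_{k-1}$, and $\Delta=0$ otherwise.
\end{thm}

\begin{proof}
By the symmetry in (T1), reversal permutes the list of marked words: it maps $v_{i,b}$ to $v_{L+1-i,b}$ and $u_M$ to $u_{L+1-M}$. It fixes $(\#\A_k-1)[L]$ of the words $v_{i,b}$, and it fixes $\sigma(s_k)$ of the classes $M$. A class with $n_k$ elements is fixed exactly when $2\min M+(s_{k+1}-s_k)=L+1$. There is one such class if $L-s_{k+1}+s_k$ is positive and odd, and none otherwise. So the first three terms count the fixed points in the list.

If erasing the marks identifies no words, these fixed points are the palindromes. By Proposition~\ref{prop:erase}, identifications occur exactly when $k\ge1$, $\eps_{k-1}=1$ and $L<2s_k-s_{k-1}$. They concern only the family of the $v_{i,a_{k-1}}$ with $i\in J$, which is invariant under reversal and contains $[L]$ fixed points. As $\#J>s_{k-1}$, erasing the marks turns this family into one word for every class $i$ modulo $s_{k-1}$. Reversal acts on these classes by $i\mapsto L+1-i$, so $\sigma(s_{k-1})$ of the words are palindromes.
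\end{proof}

\begin{rem}
To obtain the formula of \cite[Section~4.2]{Sell}, insert $\sigma(s)=[r]+[s-r]$ with $r=L\bmod s$, and note that $L-s_{k+1}+s_k=L\bmod s_k$ for $s_{k+1}-s_k\le L<s_{k+1}$.
\end{rem}

\section{Repetitivity}
\label{sec:repe}

The repetitivity $\repe(L)$ is the least $N$ such that every subword of length $N$ contains every subword of length $L$. We first express it through gaps, and then compute these from the list of marked words.

\subsection{Gaps}

The \emph{gap} of a subset of $\Z$ that is unbounded in both directions is the supremum of the distances between its consecutive elements. The gap of a word, marked or not, is the gap of the set of all $t$ at which it occurs. An interval of length $N$ offers $N-L+1$ consecutive starting points for a word of length $L$. Hence
\begin{equation}\label{eq:gap}
\repe(L)=L-1+G(L),
\end{equation}
where $G(L)$ is the largest gap of a subword of length $L$.

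As in \cite{Sell}, but including $k=-1$, we define
\[
F(k):=\min\big\{j>k:\{a_{k+1},\ldots,a_j\}=\A_{k+1}\big\}.
\]
Now fix $k\ge0$, keep the notation of Subsection~\ref{subsec:list}, and put $j(b):=\min\{j>k:a_j=b\}$ for $b\in\A_{k+1}$. Then
\begin{equation}\label{eq:F}
F(k-1)=\max_{b\in\B}j(b)\ge k+1\qquad\text{and}\qquad F(k)=\max_{b\in\A_{k+1}}j(b).
\end{equation}
So $F(k)=F(k-1)$, unless $\eps_k=1$ and $j(a_k)>F(k-1)$, in which case $F(k)=j(a_k)$.

\begin{prop}\label{prop:gap}
For $b\in\A_{k+1}$, the set $E_b$ has gap $2s_{j(b)}$.
\end{prop}

\begin{proof}
With $j=j(b)$ we have $H_j\setminus H_{j+1}\subseteq E_b\subseteq H_j$. So $E_b$ never misses two consecutive points of $H_j$. It does miss some points of $H_j$, for instance those that carry $a_{j+1}\ne b$.
\end{proof}

\subsection{Computing the Repetitivity Function}

\begin{thm}[Repetitivity function]\label{thm:repe}
Let $k\ge0$ and $s_k<L\le s_{k+1}$, or let $k=0$ and $L=1$. Then
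\[
\repe(L)=L-1+\begin{cases}
2s_{F(k)}-s_{k+1}+s_k&\text{if }F(k)>F(k-1)\text{ and }L>s_{k+1}-s_k,\\
2s_{F(k-1)}&\text{otherwise.}
\end{cases}
\]
\end{thm}

\begin{proof}
Erasing the marks of a word cannot increase its gap. By Proposition~\ref{prop:erase}, it leaves the set of occurrences unchanged if $k=0$ or if the word has at least two marks. We go through the list in Proposition~\ref{prop:list}, using Proposition~\ref{prop:gap}.

(a) The marked word $v_{i,b}$ has gap $2s_{j(b)}$. By \eqref{eq:F}, the largest of these gaps is $2s_{F(k-1)}$. This value is still attained after erasing the marks, because $k=0$ or $v_{1,b}$ has marks at both $1$ and $1+s_k$.

(b) These words have gap at most $s_{k+1}<2s_{F(k-1)}$.

(c) These words exist exactly when $\eps_k=1$ and $L>s_{k+1}-s_k$, and they have $n_k\ge2$ marks. The set of occurrences of $u_M$ is the union of the progressions $h-M$ with $h\in E_{a_k}$. Each progression has step $s_k$ and diameter $s_{k+1}-s_k$, while the points $h$ are at least $s_{k+1}$ apart. The gap is therefore
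\[
g=2s_{j(a_k)}-s_{k+1}+s_k .
\]
If $j(a_k)\le F(k-1)$, then $g<2s_{F(k-1)}$. Otherwise $j(a_k)=F(k)>F(k-1)$, and $g>4s_{F(k-1)}-s_{k+1}>2s_{F(k-1)}$.

Thus $G(L)=g$ in the first case of the theorem, and $G(L)=2s_{F(k-1)}$ in the second. Now \eqref{eq:gap} gives the claim.
\end{proof}

Let $m_1<m_2<\cdots$ be the indices $k\ge1$ with $F(k)>F(k-1)$. There are infinitely many, since $F(k)>k$. Grouping the lengths by these indices gives the theorem of \cite[Section~5.2]{Sell}.

\begin{coro}
For $i\ge1$, write $m=m_i$ and $m'=m_{i+1}$. Then
\[
\repe(L)=\begin{cases}
2\pl{F(m)-1}+1-\pl{m}+\pl{m-1}+L&\text{if }\pl{m}-\pl{m-1}+1\le L\le\pl{m}+1,\\
2\pl{F(m)-1}+1+L&\text{if }\pl{m}+2\le L\le\pl{m'}-\pl{m'-1}.
\end{cases}
\]
\end{coro}

\begin{proof}
The first range is $s_{m+1}-s_m<L\le s_{m+1}$, which is the first case of Theorem~\ref{thm:repe} with $k=m$. The second range is $s_{m+1}<L\le s_{m'+1}-s_{m'}$. Here $m<k\le m'$, so $F(k-1)=F(m)$. The second case of the theorem applies, because either $k<m'$ and $F(k)=F(k-1)$, or $k=m'$ and $L\le s_{k+1}-s_k$.
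\end{proof}

\begin{exmpl}
For the Grigorchuk subshift, $F(-1)=3$ and $F(k)=k+3$ for $k\ge0$. Hence $\repe(1)=16$, $\repe(2)=17$ and
\[
\repe(L)=L-1+15\cdot2^k\qquad\text{for }k\ge1\text{ and }2^k<L\le2^{k+1}.
\]
\end{exmpl}

\begin{thebibliography}{QRWX10}

\bibitem[Cas01]{Cas}
J.~Cassaigne. Recurrence in infinite words. In \emph{STACS 2001}, Lecture Notes in Computer Science 2010, pages 1--11. Springer, 2001.

\bibitem[CFP10]{CFP}
J.~Cassaigne, A.~Frid, and F.~Petrov. On possible growths of Toeplitz languages. arXiv:1003.1489, 2010.

\bibitem[CK97]{CK}
J.~Cassaigne and J.~Karhum\"aki. Toeplitz words, generalized periodicity and periodically iterated morphisms. \emph{European Journal of Combinatorics}, 18(5):497--510, 1997.

\bibitem[DKM$^+$18]{DKMSS}
F.~Dreher, M.~Kesseb\"ohmer, A.~Mosbach, T.~Samuel, and M.~Steffens. Regularity of aperiodic minimal subshifts. \emph{Bulletin of Mathematical Sciences}, 8(3):413--434, 2018.

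\bibitem[GLN17a]{GLNa}
R.~Grigorchuk, D.~Lenz, and T.~Nagnibeda. Combinatorics of the subshift associated with Grigorchuk's group. \emph{Proceedings of the Steklov Institute of Mathematics}, 297(1):138--144, 2017. arXiv:1711.10342.

\bibitem[GLN17b]{GLNb}
R.~Grigorchuk, D.~Lenz, and T.~Nagnibeda. Schreier graphs of Grigorchuk's group and a subshift associated to a nonprimitive substitution. In \emph{Groups, graphs and random walks}, London Math. Soc. Lecture Note Ser. 436, pages 250--299. Cambridge University Press, 2017. arXiv:1510.00545.

\bibitem[GLNS19]{GLNS}
R.~Grigorchuk, D.~Lenz, T.~Nagnibeda, and D.~Sell. Subshifts with leading sequences, uniformity of cocycles and spectra of Schreier graphs. arXiv:1906.01898, 2019.

\bibitem[JK69]{JK}
K.~Jacobs and M.~Keane. $0$-$1$-sequences of Toeplitz type. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte Gebiete}, 13:123--131, 1969.

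\bibitem[LQ11]{LQ}
Q.~Liu and Y.~Qu. Uniform convergence of Schr\"odinger cocycles over simple Toeplitz subshift. \emph{Annales Henri Poincar\'e}, 12(1):153--172, 2011.

\bibitem[Mos92]{Mosse}
B.~Moss\'e. Puissances de mots et reconnaissabilit\'e des points fixes d'une substitution. \emph{Theoretical Computer Science}, 99(2):327--334, 1992.

\bibitem[QRWX10]{QRWX}
Y.~Qu, H.~Rao, Z.~Wen, and Y.~Xue. Maximal pattern complexity of higher dimensional words. \emph{Journal of Combinatorial Theory, Series A}, 117(5):489--506, 2010.

\bibitem[Sel20a]{Sell}
D.~Sell. Combinatorics of one-dimensional simple Toeplitz subshifts. \emph{Ergodic Theory and Dynamical Systems}, 40(6):1673--1714, 2020. arXiv:1801.08778.

\bibitem[Sel20b]{SellThesis}
D.~Sell. \emph{Simple Toeplitz subshifts: combinatorial properties and uniformity of cocycles}. PhD thesis, Friedrich-Schiller-Universit\"at Jena, 2020. arXiv:2006.15348.

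\end{thebibliography}

\end{document}
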